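\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\boxt}{\boxtimes}
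\title{Uniqueness of vector-valued linear periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50}
\keywords{Linear periods, multiplicity one, Ginzburg--Rallis model, Speh representations, theta lifting}

\begin{document}
\begin{abstract}
Over a non-Archimedean local field of characteristic zero, we determine the irreducible unitary representations of $\GL_p\times\GL_q$ that occur at most once as a quotient of every irreducible smooth representation of $\GL_{p+q}$. Each of the other unitary ones occurs with infinite multiplicity for some irreducible representation. If $\min(p,q)\ne2$, the classification holds without unitarity.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
Throughout, $F$ is a non-Archimedean local field of characteristic zero with normalized absolute value $\nu$, and $G_n=\GL_n(F)$. Representations are smooth and complex. For $p,q\geq1$ consider
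\[
G=G_{p+q},\qquad H=G_p\times G_q.
\]
A linear period on a representation $\pi$ of $G$, with values in an irreducible representation $\tau$ of $H$, is an element of $\Hom_H(\pi,\tau)$. For irreducible $\pi$, such periods are known to be unique up to scalars when $\tau$ is a character. We ask which other $\tau$ have this property.

For an essentially square-integrable representation $\kappa$, let $u(\kappa,k)$ be the Speh representation, the irreducible quotient of $\nu^{(k-1)/2}\kappa\times\dots\times\nu^{(1-k)/2}\kappa$.

\begin{theorem}\label{thm:main}
Let $\tau=\sigma\boxt\sigma'$ be an irreducible representation of $H$. Consider the following conditions, each up to interchanging the two blocks.
\begin{enumerate}
\item[(a)] $q=1$.
\item[(b)] $\sigma'$ is a character, and $\sigma$ is a character or is parabolically induced from a character of $G_{p-1}\times G_1$.
\item[(c)] $q=2$ and $\sigma$ is a character.
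\item[(d)] $q=2$, $\sigma'$ is a character, and $\sigma$ is parabolically induced from a character of some $G_a\times G_b$, or $\sigma=u(\kappa,p/2)$ with $\kappa$ a representation of $G_2$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item If one of the conditions is satisfied, then every irreducible representation $\pi$ of $G$ has
\[
\dim\Hom_H(\pi,\tau)\leq1.
\]
\item If none is satisfied and $\tau$ is unitary up to a character twist, then $\dim\Hom_H(\pi,\tau)=\infty$ for some irreducible $\pi$.
\item If none is satisfied and $\min(p,q)\neq2$, then $\dim\Hom_H(\pi,\tau)\geq2$ for some irreducible $\pi$.
\end{enumerate}
\end{theorem}

The trivial character was treated by Jacquet--Rallis \cite{JR}, and all but countably many characters for $p=q$ by Chen--Sun \cite{CS}. Li--Lu--Xiao proved uniqueness for every character, over $F$ and over its quaternion division algebra (see \cite[Theorem~1.1]{LLX}). Case (a) follows from the theorem of Aizenbud--Gourevitch--Rallis--Schiffmann \cite{AGRS}. The closest earlier result is due to Chen--Sun--Weng (see \cite[Theorem~C]{Weng}): for irreducible $\pi$ and every character $\eta$,
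\begin{equation}\label{eq:CSW}
\dim\Hom_H(\pi\otimes\cS(F^p),\eta)\leq1.
\end{equation}
This gives (b). For $p=q=2$, cases (c) and (d) belong to the model $(G_4\times G_2,G_2\times G_2)$ (see \cite{PWZ,Ge}), and we claim no novelty for them.

The new statements are uniqueness in cases (c) and (d) for every $p$, and the converse assertions (2) and (3). The list parallels the classification of the parabolic subgroups of $H$ that are spherical in $G$ (see \cite{HNOO}).

The proof of the theorem leaves out one family, all of whose members are non-unitary: $q=2$, $\sigma'$ is a character, and $\sigma$ is a non-Speh representation attached to two linked Zelevinsky segments of characters. We do not classify this family. Proposition~\ref{prop:linked} shows that uniqueness holds for some of its members and fails for others. In particular, the hypothesis $\min(p,q)\ne2$ in (3) cannot be dropped. Over the quaternion algebra we prove the analogue of (c) (Proposition~\ref{prop:quat}), but no classification.

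We deduce (c) and (d) from a statement about $G_6$. Fix a nontrivial character $\psi$ of $F$. Let $U\subset G_6$ be the upper unipotent group of block type $(2,2,2)$, with the character $\psi(\tr(u_{12}+u_{23}))$. For a representation $\pi$ of $G_6$, the twisted Jacquet module $W(\pi)=\pi_{U,\psi}$ is a representation of the diagonal copy of $G_2$.

\begin{theorem}\label{thm:GR}
If $I$ is a standard module of $G_6$ and $\beta$ is a character of $G_2$, then $\dim\Hom_{G_2}(W(I),\beta)\leq1$.
\end{theorem}

For irreducible representations in place of $I$, this is the uniqueness of Ginzburg--Rallis models \cite{JLX}, which we use. To pass from $G_{p+2}$ to $G_6$ we lengthen the segments of $\sigma$ by two at each end and use the resulting representation of $G_{p+8}$ as a kernel. The lift of an irreducible representation can be reducible, but we show that it is a quotient of a standard module.

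Transfer of periods by a kernel follows the pattern of \cite{GZ,Gan}, and Speh representations serve as kernels in \cite{GS}. The use of a left and a right filtration on a standard module is modelled on Chan \cite{Chan}. For homological arguments on $\PGL_2$, compare \cite{CF}. The converse uses a formal version of the open-orbit integrals of Blanc--Delorme \cite{BD}.

Section~\ref{sec:prelim} collects notation. Theorem~\ref{thm:GR} is proved in Section~\ref{sec:GR}. Section~\ref{sec:lifts} treats lifts of standard modules, and Section~\ref{sec:transfer} settles (c) and (d). Section~\ref{sec:open} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:compl} contains the two further results mentioned above.

\section{Notation and preliminaries}\label{sec:prelim}
We write $V_K$ and $V_{K,\psi}$ for coinvariants, $\ind$ for unnormalized compact induction, and $\cS(X)=C_c^\infty(X)$. Put
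\[
\mu(\pi,\tau)=\dim(\pi\otimes\tau)_H.
\]
The dual of $(\pi\otimes\tau)_H$ is $\Hom_H(\pi,\tau^\vee)$. The hypotheses in Theorem~\ref{thm:main} are stable under $\tau\mapsto\tau^\vee$, so we may work with $\mu$.

The upper parabolic subgroup $P_{n_1,\dots,n_s}$ has unipotent radical $N_{n_1,\dots,n_s}$, modulus character $\delta_{n_1,\dots,n_s}$, and normalized Jacquet functor $r_{n_1,\dots,n_s}$. Normalized induction is written as a product. A character of $F^\times$ is viewed on $G_n$ through the determinant. The trivial representation of $G_n$ is $\one_n$, and $\deg\pi=n$ for a representation $\pi$ of $G_n$. We write $\Wh$ for Whittaker coinvariants and $\Gamma_n$ for the compactly induced Gelfand--Graev representation. The geometric lemma, derivatives and segments are used as in \cite{BZ,Zel}.

\subsection{Standard modules}
The exponent of a cuspidal representation $\rho$ is the real number $e$ for which $\nu^{-e}\rho$ is unitary. The exponents of a representation of finite length are those of its cuspidal support. A discrete series $\kappa$ is an irreducible essentially square-integrable representation. Its support is a segment. The member of largest exponent is the \emph{top} of $\kappa$, and $t(\kappa)$ is that exponent. In a nonzero Jacquet module $r_{a,b}(\kappa)$, the first factor carries the upper part of the segment.

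A standard module is a product $\kappa_1\times\dots\times\kappa_s$ of discrete series in which no segment precedes a later one. It depends only on the multiset of factors, and it is irreducible if they are pairwise unlinked. A product is standard whenever
\begin{equation}\label{eq:order}
t(\kappa_i)>t(\kappa_j)-1\qquad(i<j).
\end{equation}
Every irreducible representation is a quotient of a standard module.

\begin{lemma}\label{lem:embed}
Every standard module embeds in a standard module with cuspidal factors.
\end{lemma}
\begin{proof}
On each cuspidal line, order the factors by decreasing top. Put a non-cuspidal factor $\kappa$ last among those with its top $\rho$. Then $\kappa\subset\rho\times\kappa'$, where $\kappa'$ has top $\nu^{-1}\rho$, and the new product is again ordered by decreasing top. Now repeat.
\end{proof}

\subsection{Representations of depth two}
Let $Z(\mathfrak m)$ be the irreducible representation with Zelevinsky multisegment $\mathfrak m$. The orders of its successive highest derivatives form a partition $(d_1,d_2,\dots)$. A segment of length at least $i$ contributes the degree of its cuspidal members to $d_i$. We call $d_1$ the \emph{depth}. Characters have depth one. Depth two means two segments of characters, or one segment of cuspidal representations of $G_2$.

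Write $[a,b]$ for the segment $\{\nu^{a+1/2},\dots,\nu^{b-1/2}\}$ of length $b-a$. A nonzero Jacquet module of $Z(\Delta)$ is $Z(\Delta')\boxt Z(\Delta'')$, with $\Delta'$ the lower and $\Delta''$ the upper part of $\Delta$. For integers $a_1>a_2$ and $b_1>b_2$, a Jacquet module of $Z([a_1,b_1],[a_2,b_2])$ is the direct sum of those representations
\begin{equation}\label{eq:cut}
Z([a_1,x_1],[a_2,x_2])\boxt Z([x_1,b_1],[x_2,b_2]),\qquad a_i\leq x_i\leq b_i,\quad x_1>x_2,
\end{equation}
that have the required degrees (see \cite{KL}). These rules cover $u(\kappa,k)$ when $\deg\kappa\leq2$: it is some $Z(\Delta)$ if $\kappa$ is cuspidal, and a twist of $Z([1,k+1],[0,k])$ otherwise. If $\deg\kappa=2$ and $a,b>0$, the only summand of $r_{2a,2b}(u(\kappa,a+b))$ having a factor with partition $(2,\dots,2)$ is
\begin{equation}\label{eq:rect}
\nu^{-b/2}u(\kappa,a)\boxt\nu^{a/2}u(\kappa,b).
\end{equation}

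We use the following theorem (see \cite{MW,Var}). A degenerate Whittaker quotient of $Z(\mathfrak m)$ attached to a nilpotent matrix $f$ vanishes unless the Jordan type of $f$ is dominated by $(d_1,d_2,\dots)$. It is one-dimensional if the two partitions are equal.

For a representation of $G_{2j}$, let $\Wh_j$ be the coinvariants for $(N_{j,j},\psi\circ\tr)$. On an irreducible representation of depth at most two, $\Wh_j$ vanishes unless the partition is $(2^j)$. In that case it is a character $\chi$ of $G_j$, and $\chi^j$ is the central character. Let $\Sigma_{a,j,b}$ be the $G_a\times G_j\times G_b$-module obtained by applying $\Wh_j$ to the middle factor of $r_{a,2j,b}(\Sigma)$.

\begin{lemma}\label{lem:stalk}
Let $\Sigma$ be a representation of $G_{a+2j+b}$ of finite length whose constituents have depth at most two. Let $\psi_j$ be the rank $j$ character of $N_{a+j,j+b}$ given by the trace of the lower left $j\times j$ block. Then
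\[
\Sigma_{N_{a+j,j+b},\psi_j}=\delta_{a,2j,b}^{1/2}\,\Sigma_{a,j,b}.
\]
In particular, $N_{a,j}\times N_{j,b}$ acts trivially on this space.
\end{lemma}
\begin{proof}
If the abelian group $N_{a,j}$ acted nontrivially, it would have nonzero coinvariants for a nontrivial character. Together with $\psi_j$, this gives a degenerate Whittaker quotient along $N_{a,j,j+b}$ with $f^2\neq0$. That is impossible in depth at most two. The same argument applies to $N_{j,b}$.
\end{proof}

\subsection{Specialization}
\begin{lemma}\label{lem:special}
Let $\cM$ be a countably generated module over $A=\C[z^{\pm1}]$.
\begin{enumerate}
\item For all but countably many $c\in\C^\times$, $\dim\cM/(z-c)\cM\geq\rank\cM$.
\item If $z-1$ acts injectively, then $\rank\cM\geq\dim\cM/(z-1)\cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix finitely many $A$-independent elements. Write $\cM$ as an increasing union of finitely generated submodules $\cM_i$ containing them. A relation modulo $(z-c)\cM$ holds modulo some $(z-c)\cM_i$, and for each $i$ this happens for only finitely many $c$. This proves (1). For (2), a nontrivial relation over $A$ can be divided by $z-1$ until it is nontrivial at $z=1$.
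\end{proof}

\section{Ginzburg--Rallis periods of standard modules}\label{sec:GR}
After twisting, we assume that $\beta$ is unitary. Only representations $\pi$ with central character $\beta^2$ need be considered. For these, put
\[
h_1(\pi)=\dim H_1(\PGL_2(F),\beta^{-1}W(\pi)),
\]
where homology is taken in the category of smooth representations. The functor $W$ is exact. The action of $\PGL_2(F)$ on its tree shows that $H_2=0$, so $H_1$ is left exact.

\subsection{The orbit calculation}
Let $X=\rho_1\times\dots\times\rho_s$, with $\rho_i$ cuspidal of central character $\omega_i$ and $\prod_i\omega_i=\beta^2$. Call $T\subset\{1,\dots,s\}$ \emph{critical} if
\[
\sum_{i\in T}\deg\rho_i=3,\qquad\prod_{i\in T}\omega_i=\beta\nu^{-1/2}.
\]

\begin{lemma}\label{lem:critical}
Suppose $h_1(X)\neq0$. If $\deg\rho_1\leq3$, some critical set contains $1$. If $\deg\rho_s\leq3$, some critical set omits $s$.
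\end{lemma}
\begin{proof}
Write $X=\rho_1\times J$ and $F^6=E_1\oplus E_2\oplus E_3$, with each $E_i=E=F^2$. We view $X$ as sections over the Grassmannian of subspaces $L$ of dimension $\deg\rho_1$. Each $U$-orbit contains exactly one subspace $L=L_1\oplus L_2\oplus L_3$ with $L_i\subset E_i$, and $G_2U$ has finitely many orbits. The subgroup $\Hom(E/L_{i+1},L_i)$ of $U$ acts trivially on the fibre at $L$. So an orbit contributes to $W(X)$ only if $L_1\subset L_2\subset L_3$.

The triple $(0,0,E)$ contributes a tensor product of $\rho_1$ with another representation of $G_2$. This has no $H_1$, since $\rho_1$ is projective modulo the centre.

The other triples involve a line $\ell$. Their stabilizer is the upper Borel subgroup $B\subset G_2$, with unipotent radical $N$. The contribution is
\[
\ind_B^{G_2}(Y\otimes\delta^{1/2}\delta'),\qquad Y=(\rho_1\boxt J)_{U_L,\psi}.
\]
Here $U_L$ is the stabilizer of $L$ in $U$, $\delta$ is the modulus of the parabolic subgroup fixing $L$, and $\delta'$ is the absolute determinant on $\bigoplus_{i<j}\Hom(L_j,E/L_i)$. Let $a\in F^\times$ act through $\diag(a,1)$. By Shapiro's lemma, $H_1$ of this contribution is the $\beta\nu$-eigenspace of $F^\times$ in $Y_N\otimes\delta^{1/2}\delta'$.

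\emph{The triple $(0,\ell,E)$.} The first tensor factor of $Y$ is $(\rho_1)_{N_{1,2},\psi}$. Its $N$-coinvariants vanish because $\rho_1$ is cuspidal. Let $N$ act on $Y_N$ through this factor alone. An eigenvector of $F^\times$ is fixed by this action, since its stabilizer is open and normalized by $F^\times$. As the coinvariants vanish, there is no nonzero eigenvector.

\emph{The triple $(\ell,\ell,\ell)$.} Here $Y_N=\Wh(\rho_1)\otimes\Wh(J)$, on which $F^\times$ acts by $\omega_1$, and $\delta^{1/2}\delta'=\nu^{9/2}\nu^{-3}$.

\emph{The triple $(0,\ell,\ell)$.} Here $Y_N=\omega_1\nu^{3/2}\Wh(r_{1,3}J)$, with $F^\times$ acting through $G_1$, and $\delta^{1/2}\delta'=\nu^3\nu^{-3}$.

\emph{The triple $(0,0,\ell)$.} Here $\delta^{1/2}\delta'=\nu^{3/2}\nu^{-2}$. In $G_5$, the element $a$ acts as $\diag(a,1,a,1,1)$. The image of $U_L$ is $N_{2,2,1}$ with character $\psi(u_{13}+u_{24}+u_{45})$, and $N$ is embedded by $u_{12}=u_{34}$. Exchange the root group $u_{23}$ for $u_{34}$ (see \cite[\S2.2]{GRS}). The exchange twists by the modulus $\nu^{-1}$ of $a$ on the root group $u_{23}$. Thus
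\[
Y_N=\omega_1\nu^{-1}J_{U',\psi},
\]
where $U'$ consists of the upper unipotent matrices with $u_{23}=0$, and the character is given by the same formula. Together with the root group $u_{32}$, the group $U'$ generates the maximal unipotent subgroup for the ordering $1,3,2,4,5$. Expansion along $u_{32}$ gives
\begin{equation}\label{eq:Kir}
0\to\cS(F^\times)\otimes\Wh(J)\to J_{U',\psi}\to\nu^3\Wh(r_{2,3}J)\to0.
\end{equation}
On the quotient, $F^\times$ acts through the centre of $G_2$. The submodule has no eigenvector.

In each of the last three cases, every eigencharacter on $Y_N\otimes\delta^{1/2}\delta'$ therefore equals $\nu^{3/2}\prod_{i\in T}\omega_i$ for a set $T\ni1$ of total degree three. This proves the first assertion.

For the second, apply a conjugate of $g\mapsto{}^tg^{-1}$ that preserves $(U,\psi)$. It replaces $X$ by $\rho_s^\vee\times\dots\times\rho_1^\vee$ and $\beta$ by $\beta^{-1}$. We obtain a set containing $s$, of degree three and with product $\beta\nu^{1/2}$. Its complement is critical.
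\end{proof}

\subsection{Vanishing of the first homology}
Call $(i,j)$ a \emph{link} if $\rho_i\simeq\nu\rho_j$, with upper index $i$ and lower index $j$. Let $\Lambda(X)\subset\mathbb R^s$ be spanned by $\one=(1,\dots,1)$, the indicator vectors $1_T$ of the critical sets, and the vectors $\mathbf e_i-\mathbf e_j$ of the links.

\begin{lemma}\label{lem:span}
Suppose that $X$ is standard, $s\geq2$, and $h_1(X)\neq0$. Then $\dim\Lambda(X)\geq4$.
\end{lemma}
\begin{proof}
A factor which is not the lower member of a link can be moved to the front. Similarly, one which is not an upper member can be moved to the end. Some factor of degree at most three can be put first, so a critical set exists by Lemma~\ref{lem:critical}. Hence all degrees are at most three, and that lemma applies to every factor which can be moved.

Define $x\in\mathbb R^s$ by $|\omega_i|=\nu^{x_i}$. For critical sets and links we have
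\begin{equation}\label{eq:pairings}
\langle x,\one\rangle=0,\qquad\langle x,1_T\rangle=-\tfrac12,\qquad\langle x,\mathbf e_i-\mathbf e_j\rangle>0.
\end{equation}
Assume that $\dim\Lambda(X)\leq3$.

Suppose first that there are two critical sets $T\neq T'$. They are not complementary, by \eqref{eq:pairings}. Comparing degrees, the four sets $T\cap T'$, $T\setminus T'$, $T'\setminus T$ and $O=(T\cup T')^c$ are nonempty. So $\one,1_T,1_{T'}$ is a basis of $\Lambda(X)$. The only nonconstant indicator vectors in this span are those of $T$, $T'$ and their complements, so there is no third critical set. A link vector in the span must be $\pm(1_T-1_{T'})$ or $\pm(\one-1_T-1_{T'})$. By \eqref{eq:pairings} it is $\one-1_T-1_{T'}=1_O-1_{T\cap T'}$. Thus an index in $O$ is never a lower index, and can be moved to the front. It lies in no critical set, contrary to Lemma~\ref{lem:critical}.

Suppose next that $T$ is the only critical set. Every index that is not a lower index lies in $T$, and every index that is not an upper index lies outside $T$. So the graph of links has no isolated vertex. The link vectors are orthogonal to $\one$ and span a space of dimension at most two. The graph is therefore connected on three vertices, or is a disjoint union of edges. In the first case all three degrees equal two, and there is no critical set. In the second, $2\cdot1_T-\one$ is the sum of the link vectors, contrary to \eqref{eq:pairings}.
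\end{proof}

\begin{proposition}\label{prop:H1}
If $X$ is standard and $s\geq2$, then $h_1(X)=0$.
\end{proposition}
\begin{proof}
Suppose not. Lemma~\ref{lem:span} gives $s\geq4$. So some factor is a character, and we may assume that $\rho_1$ is one. For $y$ in the hyperplane $\sum y_i=0$ of $\C^s$, let $X_y$ be obtained by twisting $\rho_i$ by $\nu^{y_i/\deg\rho_i}$.

Only the triple $(0,0,\ell)$ contributes to $W(X_y)$. The homology is computed by $\varpi-1$, for a uniformizer $\varpi$, acting on the $\mathcal O_F^\times$-invariants of a twist of $J_{U',\psi}$. The sequence \eqref{eq:Kir} exists over the ring $R$ of regular functions on the torus of twists, and commutes with specialization. By the geometric lemma, the invariants of its quotient term are free of some finite rank $n$ over $R$. The invariants of its first term are $R[\varpi^{\pm1}]$, on which $\varpi-1$ is split injective with cokernel $R$. Hence $h_1(X_y)$ is the dimension of the kernel of an $(n+1)\times n$ matrix depending holomorphically on $y$.

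Every irreducible component of the locus where such a matrix is not injective has codimension at most two. Take a component $\mathcal C$ through $0$. There are finitely many conditions of the form ``$T$ is critical'' or ``$(i,j)$ is a link''. Choose $y\in\mathcal C$ such that each of them that holds at $y$ holds on all of $\mathcal C$. The links of $X_y$ are then links of $X$, so $X_y$ is standard. Each generator of $\Lambda(X_y)$, viewed as a linear form, takes discrete values on $\mathcal C$ and so vanishes there. By Lemma~\ref{lem:span}, $\mathcal C$ has codimension at least three in the hyperplane. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GR}]
Let $I=\kappa_1\times\dots\times\kappa_s$ have central character $\beta^2$. By \cite{JLX} we may assume $s\geq2$. Lemma~\ref{lem:embed}, Proposition~\ref{prop:H1} and left exactness give $h_1(I)=0$.

Choose distinct integers $a_i$ with $\sum a_i\deg\kappa_i=0$. Twisting $\kappa_i$ by $z^{a_i\val\det}$ defines a family $I_A$ over $A=\C[z^{\pm1}]$ with constant central character. Put $\cM=(\beta^{-1}W(I_A))_{G_2}$. Since $h_1(I)=0$, the element $z-1$ acts injectively on $\cM$. For all but finitely many $c$ the fibre of $I_A$ at $c$ is irreducible, and then $\dim\cM/(z-c)\cM\leq1$ by \cite{JLX}. Lemma~\ref{lem:special} gives the same bound at $c=1$.
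\end{proof}

\section{Lifts of standard modules}\label{sec:lifts}
For an irreducible representation $u$ of $G_c$, put
\[
D_u(\pi)=(r_{n-c,c}(\pi)\otimes u^\vee)_{G_c},\qquad
D'_u(\pi)=(r_{c,n-c}(\pi)\otimes u^\vee)_{G_c}.
\]
We say that a representation is \emph{covered by} a finite list if it has a filtration whose steps are quotients of the members of the list.

\subsection{Two kinds of kernels}
The Weil representation $\Omega_{n,m}$ of $G_n\times G_m$ is $\cS(\Mat_{n\times m}(F))$, with action $\nu(g)^{-m/2}\nu(h)^{n/2}f(g^{-1}xh)$. Put $\Theta_{n,m}(\pi)=(\Omega_{n,m}\otimes\pi)_{G_n}$ and $k=n-m$. The rank filtration and Kudla's filtration (see \cite[\S\S2--3]{Min}) read as follows in this normalization. The lift $\Theta_{n,m}(\pi)$ is covered by
\begin{equation}\label{eq:WR}
\nu^{c/2}\one_{c-k}\times D_{\nu^{(c-k)/2}\one_c}(\pi),\qquad\max(k,0)\leq c\leq n.
\end{equation}
If $n_i=\deg\pi_i$, then $\Theta_{n,m}(\pi_1\times\pi_2)$ is covered by
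\begin{equation}\label{eq:WK}
D'_{\nu^{(k-c)/2}\one_c}(\pi_1)\times\nu^{-c/2}\Theta_{n_2,m-n_1+c}(\nu^{c/2}\pi_2),\qquad\max(n_1-m,0)\leq c\leq n_1.
\end{equation}

Suppose that $m\geq n$, that $\pi$ has finite length, and that $\nu^{(m-n+1)/2}$ is not in its cuspidal support. Then the strata with $c>0$ in the rank filtration have no homology in any degree, and
\begin{equation}\label{eq:up}
\Theta_{n,m}(\pi)\simeq\one_{m-n}\times\pi.
\end{equation}
We have $\Omega_{l,n+m}=\Omega_{l,n}\otimes\Omega_{l,m}$, and $\Omega_{l,n}\simeq\Omega_{n,l}$ by Fourier transform. Hence, for every character $\chi$,
\begin{equation}\label{eq:compose}
(\Theta_{l,n+m}(\chi\one_l)\otimes\pi)_{G_n}\simeq\Theta_{l,m}(\chi\,\Theta_{n,l}(\pi)).
\end{equation}

The second kind of kernel is the restriction to $G_n\times G_m$ of a representation $\Sigma$ of $G_{n+m}$ as in Lemma~\ref{lem:stalk}.

\begin{lemma}\label{lem:filtration}
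\textup{(1)} The $G_m$-module $(\Sigma\otimes\pi)_{G_n}$ is covered by the normalized inductions from $G_{m-j}\times G_j$ of
\[
\bigl(\Sigma_{m-j,j,c}\otimes r_{j,c}(\pi)\otimes(\nu^{n/2}\boxt\nu^{(n-m)/2}\boxt\nu^{-m/2})\bigr)_{G_c},\qquad j+c=n.
\]
\textup{(2)} The module $(\Sigma\otimes(\pi_1\times\pi_2))_{G_n}$ is covered by the normalized inductions from $G_j\times G_{m-j}$ of
\[
\bigl(\Sigma_{c,j,n_2+m-j}\otimes r_{c,j}(\pi_1)\otimes\pi_2\otimes\xi\bigr)_{G_c\times G_{n_2}},\qquad c+j=n_1,
\]
where $\xi=\nu^{m/2}\boxt\nu^{(n_2+m-n_1)/2}\boxt\nu^{-j/2}\boxt\nu^{-n_1/2}$ on $G_c\times G_j\times G_{n_2}\times G_{m-j}$. In both parts $0\le j\leq m$.
\end{lemma}
\begin{proof}
For (1), place $G_m$ in the upper left corner. View $\Sigma$ as the compactly supported sections of a sheaf on the dual of $N_{m,n}$, and stratify by rank. The rank $j$ stratum is one orbit, with stabilizer $P_{m-j,j}\times_{G_j}P_{j,c}$. Its stalk is given by Lemma~\ref{lem:stalk}. Pairing with $\pi$ over $G_n$ gives
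\[
\ind_{P_{m-j,j}}^{G_m}\bigl(\delta_{m-j,2j,c}^{1/2}\Sigma_{m-j,j,c}\otimes\delta_{j,c}^{-1/2}r_{j,c}(\pi)\bigr)_{G_c}.
\]
The stated character is $\delta_{m-j,2j,c}^{1/2}\delta_{j,c}^{-1/2}\delta_{m-j,j}^{-1/2}$.

For (2), place $G_n$ in the upper left corner. By Frobenius reciprocity the module is
\[
\bigl(\Sigma_{N_{n_1,n_2}}\otimes\delta_{n_1,n_2}^{-1/2}(\pi_1\boxt\pi_2)\bigr)_{G_{n_1}\times G_{n_2}}.
\]
Expand $\Sigma_{N_{n_1,n_2}}$ along $\Hom(F^m,F^{n_1})$. The rank $j$ stalk is $\Sigma_{N_{n_1,n_2+m},\psi_j}$, up to a permutation of coordinates. Its stabilizer is $(P_{c,j}\times_{G_j}P_{j,m-j})\times G_{n_2}$. Proceeding as before gives $\xi=\delta_{c,2j,n_2+m-j}^{1/2}\delta_{n_1,n_2}^{-1/2}\delta_{c,j}^{-1/2}\delta_{j,m-j}^{-1/2}$.
\end{proof}

\subsection{Removing a Speh representation}
\begin{lemma}\label{lem:remove}
Let $u=u(\kappa,k)$ with $\deg\kappa\leq2$, and let $\rho$ be the top of $\kappa'=\nu^{(k-1)/2}\kappa$. Let $I$ be a standard module whose cuspidal support contains no $\nu^j\rho$ with $j\geq1$. Then $D_u(I)$ is zero or a quotient of a standard module obtained by deleting factors from $I$.
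\end{lemma}
\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Write $I=I_1\times I_2$, where $I_1$ collects the factors with top $\rho$. Then $I_1$ is irreducible and generic. By the geometric lemma, $D_u(I)$ is covered by the products $D_{u''}(I_1)\times D_{u'}(I_2)$, where $u'\boxt u''$ runs over the summands of the Jacquet modules of $u$.

Consider a nonzero product. Since $\rho$ does not occur in $I_2$, it occurs in $u''$. Frobenius reciprocity embeds $I_1$ in $D_{u''}(I_1)\times u''$, so $u''$ is generic. Its Zelevinsky segments thus have length at most one. The rules of Section~\ref{sec:prelim} force $u''=\kappa'$ and $u'=u(\nu^{-1/2}\kappa,k-1)$. The induction hypothesis applies to $D_{u'}(I_2)$.

It remains to identify $X=D_{\kappa'}(I_1)$ when it is nonzero. In the geometric lemma, $\rho$ can be removed only together with an entire factor. That factor is either $\kappa'$, or $\rho$ when $\kappa'$ is a twisted Steinberg representation. In the latter case $\nu^{-1}\rho$ is cut from a factor $\kappa'$, leaving $\rho$. In both cases $\kappa'$ is a factor of $I_1$, and every constituent of $X$ is the irreducible generic product $I_1'$ of the other factors.

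We claim that $X=I_1'$. Put $l=\deg X$. The module $I_1$ is a quotient of a Gelfand--Graev representation, and $r_{a,b}(\Gamma_{a+b})\simeq\Gamma_a\boxt\Gamma_b$ (see \cite{BH}). So $X$ is a quotient of $\Gamma_l$. An element $\zeta$ of the Bernstein centre acts on $I_1$, and hence on $X$, by a scalar. Its action on $X$ is that of the central element $\mathfrak c\mapsto\zeta(\mathfrak c+\operatorname{supp}\kappa')$ of $G_l$. Adding a fixed cuspidal support is a closed embedding of Bernstein components, which are products of symmetric powers of $\C^\times$. Hence the whole Bernstein centre of $G_l$ acts on $X$ by scalars.

Finally, $\Gamma_l$ is projective \cite{CSa}, and in each block its endomorphisms come from the centre \cite{BH}. Thus $\dim\Hom(\Gamma_l,X)\leq1$. This dimension is the number of generic constituents of $X$, so the claim follows.
\end{proof}

\begin{proposition}\label{prop:lift}
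Let $\Theta$ be one of the following functors from $G_n$-modules to $G_m$-modules.
\begin{enumerate}
\item[(I)] $\Theta=\Theta_{n,m}$. Here we put $\kappa=\one_1$ and $k=n-m$.
\item[(II)] $\Theta(\pi)=(u(\kappa,M)^\vee\otimes\pi)_{G_n}$, where $\kappa$ is a unitary discrete series of $G_2$ and $n+m=2M$. Here we put $k=(n-m)/2$.
\end{enumerate}
If $k\geq-1$, then $\Theta$ takes quotients of standard modules to quotients of standard modules, possibly zero.
\end{proposition}
\begin{proof}
By right exactness it suffices to treat a standard module $I$. Put $t=t(\kappa)+(k-1)/2$. Order the factors by decreasing exponent of the top, and write $I=I^+\times I^-$, where $I^+$ collects those with exponent of the top greater than $t$. We also write $\Theta$ for the functors with the same $\kappa$ and $k$ on smaller groups. The symbols $\chi,\chi'$ denote unitary characters.

\emph{Step 1: $\Theta(I)$ is zero or a quotient of $\chi I^+\times\Theta(I^-)$.} For $c>0$, the first factor of every constituent of $r_{c,j}(I^+)$ has an exponent greater than $t$. In \eqref{eq:WK} the removed character has exponents at most $t$. In case (II), the exponents of $\nu^{m/2}u(\kappa,M)^\vee$ are at least $-t$. So only $c=0$ contributes to \eqref{eq:WK} or to Lemma~\ref{lem:filtration}(2). In case (II), formula \eqref{eq:rect} shows that $\xi$ cancels the powers of $\nu$ in $\Sigma_{0,j,2M-2j}$.

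\emph{Step 2: $\Theta(I^-)$ is a quotient of $\chi'D_{u(\kappa,k)}(I^-)$ if $k\geq0$, and of $\kappa^\vee\times\chi'I^-$ if $k=-1$.} All exponents of $I^-$ are at most $t$. For $c>0$, the character removed in \eqref{eq:WR} has the exponent $t-k+c$. Thus only $c=\max(k,0)$ contributes in case (I).

In case (II) use Lemma~\ref{lem:filtration}(1). The representation removed from $I^-$ is a first factor, of degree $c$, of a Jacquet module of $\nu^{m/2}u(\kappa,M)$. If $c>0$, it has an exponent at least $t-k+c/2$, by the rules of Section~\ref{sec:prelim}. Since $c\geq2k$, only $c=\max(2k,0)$ contributes. Formula \eqref{eq:rect} identifies this term as stated.

For $k\geq0$, Lemma~\ref{lem:remove} now shows that $\Theta(I)$ is a quotient of a product satisfying \eqref{eq:order}. For $k=-1$ we have $t(\kappa^\vee)=t+1$, so $\chi I^+\times\kappa^\vee\times\chi'I^-$ satisfies \eqref{eq:order}.
\end{proof}

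\section{Transfer to the Ginzburg--Rallis model}\label{sec:transfer}
In this section $q=2$ and $p\geq2$.

\begin{proposition}\label{prop:transfer}
Let $\Sigma$ be a representation of $G_{p+8}$ of finite length whose constituents have depth at most two. Suppose that applying $\Wh_2$ to both outer factors of $r_{4,p,4}(\Sigma)$ gives $\chi\boxt\sigma\boxt\chi'$, for characters $\chi,\chi'$. Then there is a character $\gamma$ of $G_2$ such that, for every representation $\pi$ of $G$,
\[
W\bigl((\Sigma\otimes\pi)_G\bigr)\simeq\gamma\,(\pi\otimes\sigma)_{G_p}.
\]
\end{proposition}
\begin{proof}
Write $F^{p+8}=E_1\oplus E_2\oplus E_3\oplus V$, with $E_i=E=F^2$ and $G=\GL(V)$. We compute $W(\Sigma)$ as a $G\times G_2$-module.

Expand $\Sigma$ along $\Hom(E_2\oplus E_3\oplus V,E_1)$. Taking $\psi$-coinvariants for $\Hom(E_2\oplus E_3,E_1)$ restricts the sheaf to the characters given by the maps
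\[
(1,0,y):E_1\to E_2\oplus E_3\oplus V,\qquad y\in\Hom(E,V).
\]
The elements $n_y=1+y$, with $y:E_2\to V$, permute these characters simply transitively. So the coinvariants are $\cS(\Hom(E,V),\Sigma')$, where $\Sigma'$ is the stalk at $y=0$. By Lemma~\ref{lem:stalk}, $\Hom(E_3\oplus V,E_2)$ acts trivially on $\Sigma'$. For $z\in\Hom(E_3,E_2)$ we have $n_y^{-1}(1+z)n_y=1+z-yz$. Hence $1+z$ acts on the stalk at $y$ as $1-yz$ acts on $\Sigma'$.

Next expand $\Sigma'$ along $\Hom(E_3,V)$, whose characters are $w\mapsto\psi(-\tr xw)$ with $x\in\Hom(V,E)$. At $(x,y)$, the element $1+z$ acts by $\psi(\tr xyz)$. So $W(\Sigma)$ is the space of compactly supported sections over $\{xy=1\}$. This set is homogeneous under $G\times G_2$, with stabilizer
\[
\{(\diag(g,h),h):g\in G_p,\ h\in G_2\}\simeq H.
\]
By Lemma~\ref{lem:stalk} and the hypothesis, the stalk is $\sigma\boxt\gamma$ for a character $\gamma$. Note that $\delta_{4,p,4}$ is trivial on $G_p$. Thus $W(\Sigma)=\ind_H^{G\times G_2}(\sigma\boxt\gamma)$. Now tensor with $\pi$ and take $G$-coinvariants.
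\end{proof}

\begin{theorem}\label{thm:d}
In case \textup{(d)}, $\mu(I,\tau)\leq1$ for every standard module $I$ of $G$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:GR}, it suffices to find $\Sigma$ as in Proposition~\ref{prop:transfer} such that $(\Sigma\otimes I)_G$ is a quotient of a standard module. We may twist $I$ and $\tau$ by inverse characters.

If $\sigma=u(\kappa,l)$, make $\kappa$ unitary and take $\Sigma=u(\kappa,l+4)$. The hypothesis of Proposition~\ref{prop:transfer} follows from \eqref{eq:rect}. Proposition~\ref{prop:lift}(II) applies to $\kappa^\vee$, with $k=l-2\geq-1$.

Suppose that $\sigma$ is a product of two characters. It is irreducible, so the factors commute. We may therefore assume that $\sigma=\one_a\times\chi\one_b$, where the largest exponent of $\chi\one_b$ is at most that of $\one_a$. Take $\Sigma=\one_{a+4}\times\chi\one_{b+4}$. In the geometric lemma for $r_{4,p,4}(\Sigma)$, the functors $\Wh_2$ kill every term except the one that cuts two characters from each end of each segment. On that term both outer spaces are one-dimensional, and the middle factor is $\sigma$. By \eqref{eq:up} and \eqref{eq:compose},
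\[
(\Sigma\otimes I)_G\simeq\Theta_{b+4,6}\bigl(\chi\,\Theta_{p+2,b+4}(I)\bigr).
\]
Apply Proposition~\ref{prop:lift}(I) with $k=a-2$ and then with $k=b-2$.
\end{proof}

\begin{corollary}\label{cor:c}
In case \textup{(c)}, with $\sigma'$ infinite-dimensional, $\mu(I,\tau)\leq1$ for every standard module $I$ of $G$.
\end{corollary}
\begin{proof}
For $n\geq2$, Fourier transform in the last two columns identifies $\Omega_{n,4}$ with $\cS(\Mat_{n\times2}\oplus\Mat_{2\times n})$. In this model $z\in N_{2,2}$ acts at $(y,x)$ by $\psi(\tr xyz)$. The element $(g,\diag(h,h))$ sends $f$ to $f(g^{-1}yh,h^{-1}xg)$. Hence $\Wh_2(\Omega_{n,4})=\cS(\{xy=1\})$, and
\begin{equation}\label{eq:Shalika}
\Wh_2(\Theta_{n,4}(\pi))\simeq\pi_{G_{n-2}}
\end{equation}
as $G_2$-modules (compare \cite{Gan}).

Twist so that $\sigma=\one_p$. By Proposition~\ref{prop:lift}, $I_{G_p}$ is a quotient of $\Wh_2(I')$ for some standard module $I'$ of $G_4$. Choose a character $\gamma$ such that $\nu^{1/2}$ is not in the support of $\gamma I'$. By \eqref{eq:up} and \eqref{eq:Shalika}, $(\gamma I')_{G_2}\simeq\gamma^2\Wh_2(I')$. Thus
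\[
\mu(I,\one_p\boxt\sigma')\leq\mu(\gamma I',\one_2\boxt\gamma^{-2}\sigma').
\]
The representation $\sigma'$ is a principal series or a discrete series. After interchanging the blocks, Theorem~\ref{thm:d} bounds the right side by one.
\end{proof}

\section{The open orbit and the converse}\label{sec:open}
Assume $p\geq q$. Embed $M=(F^\times)^q\times G_{p-q}$ in $H$ by $(t,g)\mapsto(\diag(g,t),t)$.

\subsection{A formal open-orbit integral}
\begin{proposition}\label{prop:open}
For all irreducible representations $\tau$ of $H$ and $\vartheta$ of $M$, there is an irreducible representation $\pi$ of $G$ with $\mu(\pi,\tau)\geq\dim(\vartheta\otimes\tau)_M$.
\end{proposition}
\begin{proof}
Put $n=p+q$. Let $\varepsilon$ interchange the basis vectors $e_i$ and $e_{n+1-i}$ for $i\leq q$, and fix the others. Identify $H$ with the centralizer of $\varepsilon$. Let $P$ be the upper parabolic subgroup of type $(1^q,p-q,1^q)$. Then $P\cap H=M$, and the modulus of $P$ is trivial on $M$.

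Let $\phi(g)$ be the product of the lower left minors of $g\varepsilon g^{-1}$ of sizes $1,\dots,q$. For $b\in P$ and $h\in H$,
\[
\phi(bgh)=\xi(b)\phi(g),\qquad\xi(b)=\prod_{i\leq q}(b_{n+1-i}/b_i)^{q+1-i},
\]
where the $b_i$ are diagonal entries. For an involution, the lower left minors of sizes $i$ and $n-i$ agree up to sign. So $\phi(g)\neq0$ means that $g\varepsilon g^{-1}\in P\varepsilon P$. An involution in this cell is $P$-conjugate to $\varepsilon$ times an involution in the middle block. If its trace is $p-q$, that block is the identity. Hence $\{\phi\neq0\}=PH$.

Write $\vartheta=\vartheta_1\boxt\dots\boxt\vartheta_q\boxt\pi_0$. Let $\Pi$ be the family over $A=\C[z^{\pm1}]$ induced from
\[
(\vartheta_1\boxt\dots\boxt\vartheta_q\boxt\pi_0\boxt1\boxt\dots\boxt1)\otimes z^{-\val\xi}.
\]
The open orbit gives an $A$-linear map
\begin{equation}\label{eq:open}
A\otimes(\vartheta\otimes\tau)_M\longrightarrow(\Pi\otimes\tau)_H.
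\end{equation}
For a linear form $\lambda$ on $(\vartheta\otimes\tau)_M$, set
\[
\Lambda(f\otimes w)=\int_{M\backslash H}\lambda(f(h)\otimes\tau(h)w)\,dh,
\]
where each coefficient of a power of $z$ is integrated separately.

To see that this makes sense, let $K=\GL_n(\mathcal O_F)$, and take $f$ with $f|_K$ independent of $z$. Such sections span $\Pi$ over $A$. If $h\in Pk$ with $k\in K$, then $f(h)$ is a monomial of degree $\val\phi(k)\geq0$. Each level set of this degree is closed in $P\backslash G$, and so is compact in $M\backslash H$. Thus $\Lambda$ is an $H$-invariant $A$-linear map to $\C((z))$. Its composite with \eqref{eq:open} is a nonzero multiple of $1\otimes\lambda$. As $\lambda$ is arbitrary, \eqref{eq:open} is injective.

For all but countably many $c$, the $2q$ inducing characters at $z=c$ lie on distinct cuspidal lines that do not meet the support of $\pi_0$. The fibre of $\Pi$ at $c$ is then irreducible. Lemma~\ref{lem:special}(1) gives the result.
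\end{proof}

\subsection{Restriction to $M$}
\begin{lemma}\label{lem:infinite}
Let $q\geq2$. There is an irreducible $\vartheta$ with $\dim(\vartheta\otimes\tau)_M=\infty$ in each of the following cases:
\begin{enumerate}
\item neither $\sigma$ nor $\sigma'$ is a character;
\item one of them has $d_1\geq3$;
\item $q\geq3$ and one of them has $d_1=d_2=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be an irreducible representation of $G_n$ of depth $d$. Then $\rho^-=\nu^{1/2}\rho^{(d)}$ is irreducible \cite{Zel}. The restriction of $\rho$ to $G_{n-1}$ has a filtration with steps $\nu^{1/2}\rho^{(i)}\times\Gamma_{i-1}$, for $1\leq i\leq d$ \cite{BZ}. Let $\lambda$ be a product of $d-1$ characters of $F^\times$ from distinct inertial classes that do not occur in $\rho$. Only the step $i=d$ meets the Bernstein block of $\rho^-\times\lambda$. Hence this irreducible representation is a quotient of $\rho|_{G_{n-1}}$.

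Iterate this construction, choosing new inertial classes at each step. We obtain chains of quotients
\[
\sigma=\sigma_0\to\sigma_1\to\dots\to\sigma_q,\qquad
\sigma'=\sigma'_0\to\sigma'_1\to\dots\to\sigma'_q=\C.
\]
Here $\sigma_j$ is the product of the $j$-fold iterate $\sigma^{-\cdots-}$ with a product $\lambda_j$ of $d_1+\dots+d_j-j$ characters. The same holds for $\sigma'_j$ and $\lambda'_j$. All these characters admit independent unramified twists.

The composite $\tau\to\sigma_q$ is $M$-equivariant for an action that depends only on $\sigma_q$ and on the products $\omega_{\sigma_j}\omega_{\sigma'_j}$ of central characters. In case (1), twist one character of $\lambda_1$ by $\nu^s$ and one of $\lambda'_1$ by $\nu^{-s}$. In cases (2) and (3), do this to two characters in the same $\lambda_j$ or $\lambda'_j$, with $j=1$ and $j=2$ respectively. Always $j<q$, so the target does not change.

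For $s\in\mathbb R$, the quotients $\sigma_j\boxt\sigma'_j$ are irreducible and pairwise non-isomorphic. Thus $\tau$ surjects onto every finite direct sum of them, and the composite maps are linearly independent.
\end{proof}

\begin{lemma}\label{lem:projective}
Suppose that one of $\sigma,\sigma'$ is a character, and that the other is attached to two linked segments of characters, one of length one. If $q\geq3$, then $\dim(\vartheta\otimes\tau)_M\geq2$ for some character $\vartheta$. The same holds if $(p,q)=(3,2)$ and $\sigma'$ is the character.
\end{lemma}
\begin{proof}
Up to a twist, the second representation is $C^\infty(\mathbb P)/\C$, where $\mathbb P$ is the space of lines or of hyperplanes. In each case $M$ fixes three points $x_1,x_2,x_3$ of $\mathbb P$. The invariant forms $f(x_1)-f(x_3)$ and $f(x_2)-f(x_3)$ are independent.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
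Case (a) of (1) follows from \cite{AGRS}. In case (b), a twist of $\sigma^\vee$ is a quotient of $\cS(F^p)$, by evaluation at zero or by a normalized Tate integral along lines. So \eqref{eq:CSW} applies. What remains of (c) and (d) follows from Corollary~\ref{cor:c} and Theorem~\ref{thm:d}.

Now suppose that none of (a)--(d) holds. We may assume $p\geq q\geq2$. If Lemma~\ref{lem:infinite} applies, Proposition~\ref{prop:open} gives infinite multiplicity. Otherwise one factor of $\tau$ is a character and the other has depth two.

If $q\geq3$, this other factor has $d_2\leq1$, so one of its two segments has length one. The segments are linked, since (b) fails. Lemma~\ref{lem:projective} and Proposition~\ref{prop:open} now give (3).

By Tadi\'c's classification \cite{Tad}, an irreducible unitary representation of depth two is an irreducible product of two characters, or is $u(\kappa,l)$ with $\deg\kappa=2$. For $q=2$, such a factor would put $\tau$ in (c) or (d). For $q\geq3$, the condition $d_2\leq1$ would put it in (b). So Lemma~\ref{lem:infinite} always applies under the hypotheses of (2).
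\end{proof}

\section{Linked segments and the quaternion case}\label{sec:compl}
\begin{proposition}\label{prop:linked}
Let $q=2$, let $\beta$ be a character, and let $\sigma=Z([a_1,b_1],[a_2,b_2])$ for integers $a_2<a_1\leq b_2<b_1$.
\begin{enumerate}
\item If $p=3$, then $\mu(\pi,\sigma\boxt\beta)\geq2$ for some irreducible $\pi$.
\item If $a_1-a_2\geq3$, $b_2-a_1\geq2$ and $b_1-b_2\geq3$, then $\mu(\pi,\sigma\boxt\beta)\leq1$ for every irreducible $\pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:projective} and Proposition~\ref{prop:open}.

For (2), suppose that $\mu(\pi,\sigma\boxt\beta)\neq0$. By \eqref{eq:cut}, Proposition~\ref{prop:transfer} applies to
\[
\Sigma=Z([a_1-2,b_1+2],[a_2-2,b_2+2]).
\]
So $(\Sigma\otimes\pi)_G$ is nonzero. It has finite length by Lemma~\ref{lem:filtration}, and hence an irreducible quotient $\pi'$. Then $\pi^\vee$ is a quotient of $(\Sigma\otimes\pi'^\vee)_{G_6}$. Applying $g\mapsto{}^tg^{-1}$ shows that $\pi$ is a quotient of $(\Sigma^\vee\otimes\pi')_{G_6}$. Therefore
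\[
\mu(\pi,\sigma\boxt\beta)\leq\mu(\Xi,\pi'\boxt\beta),\qquad\Xi=(\Sigma^\vee\otimes\sigma)_{G_p},
\]
where the right side refers to $G_6\times G_2\subset G_8$.

Apply Lemma~\ref{lem:filtration}(1) to $\Xi$, with $m=8$. In a nonzero term, a first Jacquet factor $Z([a_1+2,w_1],[a_2+2,w_2])$ of $\nu^4\Sigma$ equals a last Jacquet factor of $\sigma$. The other two factors of $\Sigma$ use at most $j+(8-j)=8$ characters from each segment. Each segment of $\Sigma$ has length at least nine, so both $[a_i+2,w_i]$ are nonempty. Hence $w_i=b_i$ and $j=4$.

Since $a_1-a_2$ and $b_1-b_2$ are at least three, this single term is $\xi_1\one_2\times\xi_2\one_2\times\xi_3\one_2\times\xi_4\one_2$. Up to the common twist $\nu^{p/2-b_1-b_2}$, the $\xi_i$ are the powers of $\nu$ with exponents
\[
b_1-1>b_2-1\geq a_1+1>a_2+1.
\]
The product $\sigma_0=\xi_2^{-1}(\xi_3\one_2\times\xi_4\one_2)$ is irreducible. Put $\chi=\xi_1^{-1}\xi_2$. By \eqref{eq:up} and \eqref{eq:compose}, $\Xi$ is a quotient of
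\[
\xi_1\Theta_{6,8}(\chi\,\Theta_{4,6}(\sigma_0))\simeq\xi_1\bigl(\Theta_{6,12}(\chi\one_6)\otimes\sigma_0\bigr)_{G_4}.
\]
Take the $G_6$-coinvariants first and use \eqref{eq:compose} again. This gives
\[
\mu(\Xi,\pi'\boxt\beta)\leq\mu\bigl(\Theta_{6,6}(\chi\,\Theta_{6,6}(\xi_1\pi')),\ \sigma_0\boxt\xi_1\beta\bigr).
\]
The right side is at most one by Proposition~\ref{prop:lift} and Theorem~\ref{thm:d}.
\end{proof}

\begin{proposition}\label{prop:quat}
Let $\D$ be the quaternion division algebra over $F$. For all irreducible representations $\pi$ of $\GL_{p+1}(\D)$ and $\sigma'$ of $\D^\times$, and every character $\alpha$ of $\GL_p(\D)$,
\[
\dim\Hom_{\GL_p(\D)\times\D^\times}(\pi,\alpha\boxt\sigma')\leq1.
\]
\end{proposition}
\begin{proof}
Twist so that $\alpha=1$. The filtrations \eqref{eq:WR} and \eqref{eq:WK} are established in \cite{Min} over $\D$, where $\nu$ now means $|\mathrm{Nrd}|^2$. Consider Lemma~\ref{lem:remove} for $\kappa=\one_1$. The factors outside the Iwahori-spherical blocks can be placed first, and $D_u$ does not affect them. The Iwahori-spherical blocks, with their induction and Jacquet functors, are described by the same affine Hecke algebras as for the split groups over the unramified quadratic extension of $F$. So that lemma holds over $\D$, and with it Proposition~\ref{prop:lift}(I) for $k\geq0$.

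The calculation of \eqref{eq:Shalika}, applied to $\Theta_{p+1,2}$, now shows that $\pi_{\GL_p(\D)}$ is a quotient of $I_{N_{1,1},\psi}$ for a standard module $I$ of $\GL_2(\D)$. If $I=\rho_1\times\rho_2$, this space is $\rho_1\otimes\rho_2$, which is multiplicity free by \cite{Pra}.

Otherwise $I$ is a discrete series. We may assume that $I$ and $\sigma'$ have the same central character, and then twist to make both unitary. The representation $\sigma'^\vee\times I$ of $\GL_3(\D)$ is irreducible and tempered. In the orbit calculation of Lemma~\ref{lem:critical} only the triple $(0,0,\D)$ occurs, so its twisted Jacquet module is $\sigma'^\vee\otimes I_{N_{1,1},\psi}$. By Wan's theorem \cite{Wan}, an irreducible tempered representation of $\GL_3(\D)$ has at most one Ginzburg--Rallis functional. Hence $\sigma'$ occurs at most once in $I_{N_{1,1},\psi}$.
\end{proof}

\end{document}
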